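\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}
\newcommand{\cl}{\mathcal{C}}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\eu}{eu}

\begin{document}
\title{Commutators in Thompson's groups $F$ and $T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the commutators in Thompson's groups $F$ and $T$. Every element of the simple group $[F,F]$ is a single commutator. An element of $T$ is a commutator if and only if it is not an involution. Thus the finitely presented simple group $T$ has commutator width exactly two.

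A commutator is a quotient of two conjugate elements. We show that a chain of intervals which two homeomorphisms traverse in opposite directions can be used to change the conjugacy class of one of them, while the class of the other and their quotient stay fixed. This gives commutator width one for the commutator subgroup of every locally moving group of compactly supported homeomorphisms of the line.

As an application on the circle, we prove that the product of any two conjugacy classes of $T$ with attracting arcs contains all elements of order greater than two. No conjugacy class has square $T$, but there is one whose square is $T\setminus\{1\}$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
This paper determines which elements of Thompson's groups $F$ and $T$ are commutators. The method comes from an elementary remark. An element $f$ of a group is a commutator exactly when $f=xy\inv$ with $x$ and $y$ conjugate. Given one factorisation $f=xy\inv$, all the others are of the form
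\[f=(xe)(ye)\inv .\]
So the task is to choose $e$ in such a way that $xe$ and $ye$ are conjugate.

Now let $x$ and $y$ be homeomorphisms. Suppose that $y$ carries three disjoint intervals $N_1\to N_2\to N_3$ onto one another, and that $x$ carries them back by the inverse maps. Let $e$ act on these intervals by $a_1,a_2,a_3$. Then the conjugacy class of $ye$ depends only on the holonomy $a_3a_2a_1$ of the chain, and the class of $xe$ depends only on $a_1a_2a_3$. The first product can be trivial while the second is an arbitrary commutator. We call a chain of this kind a \textbf{handle}. We shall see that every non-trivial element of $[F,F]$ has a factorisation with a handle, and that the whole difference between the conjugacy classes of the two factors can be moved into that handle.

\medskip

The problem has a long history. The \textbf{commutator width} of a perfect group is the least $n$ such that each element is a product of $n$ commutators. Ore \cite{Ore51} conjectured that the non-abelian finite simple groups have width one, and this was proved by Liebeck, O'Brien, Shalev and Tiep \cite{LOST10}. A stronger conjecture, due to J.~G.~Thompson, asks for a conjugacy class whose square is the whole group. Infinite simple groups can have infinite width \cite{BaGh92}, even if they are finitely generated \cite{Muranov07} or finitely presented \cite{CaFu10}. On the other hand, the group of orientation-preserving homeomorphisms of the circle has width one \cite{EHN81}, and so do the identity components of the homeomorphism groups of all spheres \cite{Tsuboi13}.

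The proofs for homeomorphism groups use conjugating maps that are defined in infinitely many steps. These are not available in Thompson's groups, where conjugacy is governed by much finer invariants \cite{BrSq01,BeMa14}. What does survive is a displacement argument, found in the work of Dennis and Vaserstein \cite{DeVa89} and of Burago, Ivanov and Polterovich \cite{BIP08}, and developed for groups acting on ordered sets by Gal and Gismatullin \cite{GaGi17}. It shows that each element of $[F,F]$ is a product of two commutators, from which one gets a bound of three for $T$. As far as we know, the exact width was not known for either group. Do these two classical simple groups have Ore's property?

Our first main result, Theorem~\ref{line}, gives a positive answer for $[F,F]$. It applies to every locally moving group $G$ of compactly supported homeomorphisms of the line, and states that each element of $[G,G]$ is a commutator of two elements of $[G,G]$. For these groups it lowers the bound of \cite{GaGi17} from two to one.

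\medskip

On the circle, a handle can be found for every $f$ with $f^2\neq 1$. We prove in Theorem~\ref{circle} that the two factors of $f$ can then even be taken from two prescribed conjugacy classes, provided that their elements map some closed arc into its interior.

The restriction on $f$ cannot be removed. If an involution of the circle is a commutator $[a,b]$, then $a$ and $b$ give rise to an action of the genus two surface group with maximal Euler number. Results of Ghys and Sergiescu \cite{Ghys87,GhSe87,Ghys93} exclude such an action inside $T$. Together, these facts give our second main result, Theorem~\ref{main_T}: \emph{the elements of $T$ that are not commutators are precisely the involutions.} They form a single conjugacy class, and $T$ has commutator width two. We deduce that the analogue of J.~G.~Thompson's conjecture fails for $T$, although the square of a conjugacy class can contain every element but the identity.

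\subsubsection*{Outline of the paper}
The second section gathers what we need about Thompson's groups, locally moving groups and Euler numbers. Handles are defined and illustrated in the third section. In the fourth section they are used to prove the general theorems on the line and on the circle. The fifth section treats the group $T$. Two constructions of homeomorphisms with prescribed values are carried out in the appendices.

\subsubsection*{Notation and conventions}
Maps are composed from right to left, and $[u,v]=uvu\inv v\inv$. In a given group $G$, we write $\cl(g)$ for the conjugacy class of $g$, and $u\sim v$ if $u$ and $v$ are conjugate. The commutators of $G$ are the elements of the sets $\cl(g)\cl(g)\inv$. An \textbf{involution} is an element of order exactly two.

All homeomorphisms preserve the orientation. The support of a homeomorphism is the closure of the set of points that it moves. We say that $a$ is \textbf{supported in} $N$ if it is the identity outside $N$. In that case $sas\inv$ depends only on the restriction of $s$ to $N$. For subsets of an ordered set, $A<B$ means that each point of $A$ precedes each point of $B$.

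We write $S^1=\R/\Z$. A closed arc is a compact connected proper subset of $S^1$, and an open arc is the interior of a closed one. For distinct $p,q\in S^1$, $[p,q]$ is the closed arc running from $p$ to $q$ in the positive direction. Compact intervals and closed arcs are allowed to be points only where we say so. If $G$ is a group of homeomorphisms and $I$ is an open interval or arc, then $G(I)$ is the subgroup of elements whose support is a compact subset of $I$.

\section{Preliminaries}
This section fixes the groups that we work with, and states the published results on which we rely.

\subsection{Thompson's groups}
An increasing homeomorphism between compact intervals with dyadic rational endpoints is \textbf{dyadic} if it is piecewise linear, has finitely many breakpoints, all of them dyadic rationals, and has slopes that are powers of $2$. The group $F$ consists of the dyadic homeomorphisms of $[0,1]$. The group $T$ consists of the homeomorphisms of $S^1$ whose lifts to $\R$ restrict to dyadic maps on $[0,1]$. The following facts can be found in \cite{CFP96}.
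\begin{enumerate}
\item Any two compact intervals with dyadic rational endpoints are related by a dyadic map.
\item The group $[F,F]$ consists of the elements of $F$ that are the identity near $0$ and $1$. It is a non-abelian simple group.
\item The group $T$ is finitely presented and simple.
\end{enumerate}

\begin{lemma}\label{involutions}
Every involution of $T$ is conjugate in $T$ to $t\mapsto t+\frac12$.
\end{lemma}
\begin{proof}
An involution $\iota$ has no fixed point, since an increasing homeomorphism of an interval cannot have order two. So it exchanges the arcs $[0,\iota(0)]$ and $[\iota(0),0]$. Choose a dyadic map $\phi\colon[0,\frac12]\to[0,\iota(0)]$ and extend it by $\phi(t+\frac12)=\iota(\phi(t))$. This defines an element of $T$ which conjugates the rotation to $\iota$.
\end{proof}

\subsection{Locally moving groups}
We use the terminology of \cite{BMRT21}.

\begin{definition}
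A group $G$ of homeomorphisms of $\R$ is \textbf{locally moving} if, for each open interval $I$, no point of $I$ is fixed by all of $G(I)$.
\end{definition}

\begin{example}\label{lm_examples}
The group $F$, acting on $(0,1)\cong\R$, is locally moving, and its subgroup of compactly supported elements is $[F,F]$. Every group that contains a locally moving group is locally moving. Further examples are the Higman--Thompson groups $F_n$ and, more generally, the Bieri--Strebel groups of piecewise linear homeomorphisms; see \cite{BMRT21}.
\end{example}

The next lemma is of a standard kind. We prove it in Appendix~\ref{app_gluing}.

\begin{lemma}\label{gluing}
Let $G$ be a locally moving group of compactly supported homeomorphisms of $\R$.
\begin{enumerate}
\item For each open interval $I$, all orbits of $G(I)$ in $I$ are dense in $I$.
\item Let $J_1<\dots<J_k$ be compact intervals or points, and let $g_1,\dots,g_k\in G$ satisfy $g_1(J_1)<\dots<g_k(J_k)$. Then some $g\in G$ agrees with $g_i$ on $J_i$ for all $i$.
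\end{enumerate}
\end{lemma}

On the circle we take the corresponding properties as a definition.

\begin{definition}\label{def_flexible}
A group $G$ of homeomorphisms of $S^1$ is \textbf{flexible} if the following conditions hold.
\begin{enumerate}
\item For each open arc $I$, the group $G(I)$ is perfect and has no fixed point in $I$.
\item Let $J_1,\dots,J_k$ be pairwise disjoint closed arcs or points. Let $g_1,\dots,g_k\in G$ be such that the sets $g_i(J_i)$ are pairwise disjoint and occur in the same cyclic order as the $J_i$. Then some $g\in G$ agrees with $g_i$ on $J_i$ for all $i$.
\end{enumerate}
\end{definition}

If $G$ is flexible, then each $G(I)$ is a locally moving group of compactly supported homeomorphisms of $I\cong\R$. In particular, the orbits of $G$ are dense. So both in Lemma~\ref{gluing}(2) and in Definition~\ref{def_flexible}(2), a point $J_i$ can be sent into any open set that is compatible with the order. For instance, any compact interval or closed arc can be mapped into any open one. We use this freely.

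\begin{example}\label{T_flexible}
The group $T$ is flexible. If the endpoints of $I$ are dyadic rationals, then a dyadic map from $\overline I$ to $[0,1]$ conjugates $T(I)$ to $[F,F]$. In general, $T(I)$ is an increasing union of such groups. This gives (1). For (2), enlarge the $J_i$ slightly to arcs with dyadic rational endpoints, keeping them and their images disjoint. Then fill in the complementary arcs by dyadic maps.

The group of all piecewise linear homeomorphisms of $S^1$ is flexible as well, because the groups $G(I)$ are then simple \cite{Epstein70}.
\end{example}

\subsection{Euler numbers}
Write
\[\pi_2=\langle A_1,B_1,A_2,B_2\mid [A_1,B_1][A_2,B_2]\rangle\]
for the fundamental group of the closed orientable surface of genus two, and let $\tau\colon\R\to\R$ be the translation by $1$. Given an action $\rho$ of $\pi_2$ on $S^1$, choose lifts $\tilde A_i,\tilde B_i$ to $\R$ of the images of the generators. Then
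\[[\tilde A_1,\tilde B_1][\tilde A_2,\tilde B_2]=\tau^{\eu(\rho)}\]
for an integer $\eu(\rho)$ that does not depend on the lifts. It is the \textbf{Euler number} of $\rho$; its sign convention plays no role here.

\begin{theorem}[Wood \cite{Wood71}, Ghys \cite{Ghys93}]\label{rigidity}
Every homomorphism $\rho\colon\pi_2\to\Diff_+^\infty(S^1)$ satisfies $|\eu(\rho)|\leq2$. If equality holds, then $\rho$ is smoothly conjugate to the action of a cocompact Fuchsian group. In particular, all its orbits are then dense.
\end{theorem}

\begin{theorem}[Ghys and Sergiescu \cite{GhSe87}]\label{smoothing}
There is an injective homomorphism $T\to\Diff_+^\infty(S^1)$ whose image preserves a Cantor set.
\end{theorem}

\section{Handles: definition and examples}
In this section $G$ is any group of permutations of a set. We need two ways of changing an element $z$ to an element $ze$ whose conjugacy class is under control. The first is the classical computation of conjugacy classes in a wreath product, which also underlies the displacement arguments of \cite{DeVa89,BIP08}.

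\begin{lemma}\label{transport}
Let $z,t_0,\dots,t_n\in G$, and let $N$ be a set. Assume that the sets $t_i(N)$ are pairwise disjoint and that $zt_i=t_{i+1}$ on $N$ for $0\leq i<n$. If $a_0,\dots,a_n\in G$ are supported in $N$, then
\[z\prod_{i=0}^n t_ia_it_i\inv\ \sim\ z\,t_n(a_n\cdots a_1a_0)t_n\inv .\]
In particular, the left-hand side is conjugate to $z$ if $a_n\cdots a_1a_0=1$.
\end{lemma}
\begin{proof}
The factors of the product commute, since they are supported in disjoint sets. There is nothing to prove for $n=0$. For $n\geq1$, set $e'=\prod_{i\geq1}t_ia_it_i\inv$ and $b=t_1a_0t_1\inv$. As $zt_0=t_1$ on $N$, we have $z\,t_0a_0t_0\inv=bz$. Hence the left-hand side equals $bze'$, which is conjugate to
\[ze'b=z\,t_1(a_1a_0)t_1\inv\prod_{i\geq2}t_ia_it_i\inv .\]
The claim follows by induction on $n$.
\end{proof}

The second way concentrates the difference between two elements in a set that one of them expands.

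\begin{lemma}\label{compression}
Let $z,g\in G$, and assume that $z\inv g$ is supported in $z^k(N)$. Then $c=z^{-k}(z\inv g)z^k$ is supported in $N$, and $zc\sim g$.
\end{lemma}
\begin{proof}
The first claim is clear, and $zc=z^{-k}gz^k$.
\end{proof}

We can now introduce the central notion.

\begin{definition}
Let $x,y\in G$, and let $N$ be a set. A \textbf{handle of length $n$} for $(x,y)$ at $N$ is a sequence $w_0=1,w_1,\dots,w_n$ in $G$ such that
\begin{enumerate}
\item the sets $N_j=w_j(N)$, $0\leq j\leq n$, are pairwise disjoint,
\item $xw_j=w_{j-1}$ on $N$ for $1\leq j\leq n$, and
\item $yw_j=w_{j+1}$ on $N$ for $1\leq j<n$.
\end{enumerate}
\end{definition}

Thus $x$ runs along the chain $N_n\to\dots\to N_1\to N_0$, and $y$ runs along $N_1\to\dots\to N_n$. Nothing is required of $y$ on $N_0=N$. In our applications, $y$ will expand this set.

\begin{proposition}\label{handle}
Assume that $(x,y)$ has a handle of length $3m$ at $N$. Let $c$ be a product of $m$ commutators of elements of $G$ that are supported in $N$. Then
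\[xy\inv\in\cl(x)\,\cl(yc)\inv .\]
\end{proposition}
\begin{proof}
Set $n=3m$ and write $c\inv=[u_1,v_1]\cdots[u_m,v_m]$, with all $u_i,v_i$ supported in $N$. Define
\[a_{3i-2}=u_i,\qquad a_{3i-1}=v_i,\qquad a_{3i}=(v_iu_i)\inv\qquad(1\leq i\leq m).\]
Then $a_{3i}a_{3i-1}a_{3i-2}=1$ and $a_{3i-2}a_{3i-1}a_{3i}=[u_i,v_i]$. Therefore
\begin{equation}\label{two_orders}
a_n\cdots a_1=1\qquad\text{and}\qquad c\,a_1\cdots a_n=1.
\end{equation}
Let $e=\prod_{j=1}^nw_ja_jw_j\inv$.

The element $yc$ agrees with $y$ on $N_1,\dots,N_n$. Apply Lemma~\ref{transport} to $z=yc$ and the sequence $w_1,\dots,w_n$. The first identity in \eqref{two_orders} gives $yce\sim yc$.

Next apply the lemma to $z=x$ and the sequence $w_n,\dots,w_1,w_0$, with the elements $a_n,\dots,a_1,c$. The second identity in \eqref{two_orders} gives $xce\sim x$. Since $xy\inv=(xce)(yce)\inv$, we are done.
\end{proof}

\begin{remark}
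The opposite directions are essential. If $x$ and $y$ ran along the chain in the same direction, then they would have the same holonomy, and one could not be changed without the other. With opposite directions, the two orders in \eqref{two_orders} are those of the familiar gluing of a hexagon to a torus. This explains the name.
\end{remark}

The following example produces handles for factorisations of a prescribed element $f$. The point is to let $y$ act along the chain as a square root of $f\inv$.

\begin{example}\label{square_root}
Let $f,w\in G$, let $N$ be a set, and define
\begin{equation}\label{w_j}
w_{2i}=f^{-i},\qquad w_{2i+1}=f^{-i}w,\qquad N_j=w_j(N)\qquad(i,j\geq0).
\end{equation}
Then $fw_{j+1}=w_{j-1}$ for $j\geq1$. Assume that $N_0,\dots,N_n$ are pairwise disjoint, and that $y\in G$ satisfies
\begin{equation}\label{y_on_chain}
y=w_{j+1}w_j\inv\quad\text{on }N_j\qquad(1\leq j\leq n).
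\end{equation}
Set $x=fy$. On $N$ we have $xw_j=fw_{j+1}=w_{j-1}$ for $1\leq j\leq n$. So $w_0,\dots,w_n$ is a handle for $(x,y)$ at $N$, and $xy\inv=f$.
\end{example}

\begin{example}\label{no_room}
Suppose that $f^2=1$. Then $N_2=f\inv(N_0)$ and $N_3=f\inv(N_1)$, but $N_4=N_0$. For $n=3$, condition \eqref{y_on_chain} forces $y(N_3)=N_0$. Since $N_3$ is disjoint from $N_0$, the set $y(N_0)$ is then disjoint from $N_0$. So $y$ cannot expand $N_0$, and Lemma~\ref{compression} cannot be used in the way we intend. Section~\ref{sec_T} shows that this failure is not an artefact of the method.
\end{example}

\section{Commutators in locally moving groups}

\subsection{The line}
Here the chain in Example~\ref{square_root} can be made as long as we like.

\begin{theorem}\label{line}
Let $G$ be a locally moving group of compactly supported homeomorphisms of $\R$. Then every element of $[G,G]$ is a commutator of two elements of $[G,G]$.
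\end{theorem}
\begin{proof}
Let $f\neq1$ be a product of $m$ commutators in $G$, and set $n=3m$. Choose a compact interval $R$ that contains the supports of all the entries of these commutators.

After reversing the order of $\R$ if necessary, there is a point that $f\inv$ moves to the right. So there is a compact interval $N=[a,b]$ with $N<f\inv(N)$. By Lemma~\ref{gluing}, there is $w\in G$ with
\[N<w(N)<f\inv(N).\]
Define $w_j$ and $N_j$ by \eqref{w_j}. Applying powers of $f\inv$, we get $N_0<N_1<N_2<\cdots$. The intervals $N_{2i}$ contain no fixed point of $f$, so they lie in $R$. Hence all the $N_j$ lie in $R$.

Let $p=\min N_{n+1}$. By Lemma~\ref{gluing}, there is $y\in G$ which satisfies \eqref{y_on_chain} and
\[y(a)<R,\qquad N_1<y(b)<N_2,\qquad y(p)>R.\]
Indeed, the sets $\{a\},\{b\},N_1,\dots,N_n,\{p\}$ are in increasing order, and so are their prescribed images. By Example~\ref{square_root}, the pair $(x,y)$ with $x=fy$ has a handle of length $3m$ at $N$.

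We claim that $R\subseteq y^k(N)$ for $k=n+2$. Since $y(a)<a$, we have $y^k(a)\leq y(a)<R$. Since $y(b)>N_1$ and $y(N_j)=N_{j+1}$ for $1\leq j\leq n$, induction gives $y^j(b)>N_j$ for $1\leq j\leq n+1$. Hence $y^k(b)>y(p)>R$, and the claim holds.

It follows that $c=y^{-k}fy^k$ is a product of $m$ commutators of elements supported in $N$. Lemma~\ref{compression}, with $z=y$ and $g=yf$, gives
\[yc\sim yf\sim fy=x.\]
By Proposition~\ref{handle}, $f=xy\inv$ lies in $\cl(x)\cl(x)\inv$. So $f=[u,v]$ for some $u,v\in G$.

It remains to move the entries into $[G,G]$. Let $K$ be a compact interval containing the supports of $u$ and $v$. Choose $s,t\in G$ with $K<s(K)<t(K)$. The element $u'=[u,s]$ is the product of $u$ and an element supported in $s(K)$. The element $v'=[v,t]$ is the product of $v$ and an element supported in $t(K)$. Hence $[u',v']=[u,v]=f$.
\end{proof}

\begin{corollary}\label{main_F}
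Every element of $[F,F]$ is a commutator of two elements of $[F,F]$.
\end{corollary}
\begin{proof}
The group $[F,F]$ is perfect, and it is a locally moving group of compactly supported homeomorphisms of $(0,1)$.
\end{proof}

In the same way, the theorem applies to the compactly supported subgroup of each group in Example~\ref{lm_examples}.

\subsection{The circle}
On the circle there may be room for only a short chain. A handle of length three is enough, because Theorem~\ref{line} tells us that a single commutator has to be absorbed.

\begin{definition}
A homeomorphism $g$ of $S^1$ is \textbf{trapping} if $g(J)\subseteq\intr J$ for some closed arc $J$.
\end{definition}

This property is invariant under conjugation. If $g$ is trapping, then so is $g\inv$, as one sees by passing to the closed arc $S^1\setminus\intr J$. Every flexible group contains trapping elements.

The next proposition provides the first approximation to the factorisation that we want. Its proof is a matter of arranging finitely many arcs in the right order, and is given in Appendix~\ref{app_start}.

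\begin{proposition}\label{start}
Let $G$ be flexible, let $g_1,g_2\in G$ be trapping, and let $f\in G$ satisfy $f^2\neq1$. Then there are $x,y\in G$ with $f=xy\inv$, elements $g_1'\sim g_1$ and $g_2'\sim g_2$, and pairwise disjoint closed arcs $N_0,N_1,N_2,N_3,M,S',S$ with the following properties.
\begin{enumerate}
\item The pair $(x,y)$ has a handle of length three at $N_0$, with sets $N_0,\dots,N_3$.
\item We have $x=g_1'$ on $S'$, and $x^5(M)\supseteq S^1\setminus\intr S'$.
\item We have $y=g_2'$ on $S$, and $(yd)^5(\intr N_0)\supseteq S^1\setminus\intr S$ for each $d\in G$ supported in $M$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{circle}
Let $G$ be a flexible group of homeomorphisms of $S^1$, and let $g_1,g_2\in G$ be trapping. Then $\cl(g_1)\cl(g_2)$ contains every $f\in G$ with $f^2\neq1$.
\end{theorem}
\begin{proof}
Since inverses of trapping elements are trapping, it suffices to show that $f\in\cl(g_1)\cl(g_2)\inv$. We start from the data in Proposition~\ref{start}, and correct the two classes one after the other.

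By (2), the element $x\inv g_1'$ is supported in $x^5(M)$. Lemma~\ref{compression} gives $d\in G$, supported in $M$, such that $xd\sim g_1$. Set $x_1=xd$ and $y_1=yd$. Then $f=x_1y_1\inv$. Since $M$ is disjoint from the other arcs, the pair $(x_1,y_1)$ has the same handle as $(x,y)$, and $y_1=g_2'$ on $S$.

The support of $y_1\inv g_2'$ lies in the compact set $S^1\setminus\intr S$. By (3) and Lemma~\ref{compression}, there is $c\in G(\intr N_0)$ with $y_1c\sim g_2$.

The group $G(\intr N_0)$ is perfect, and it is a locally moving group of compactly supported homeomorphisms of $\intr N_0$. By Theorem~\ref{line}, $c$ is a single commutator of elements supported in $N_0$. Proposition~\ref{handle}, with $m=1$, now yields
\[f=x_1y_1\inv\in\cl(x_1)\,\cl(y_1c)\inv=\cl(g_1)\,\cl(g_2)\inv.\qedhere\]
\end{proof}

Taking $g_2=g_1\inv$, and noting that the identity is a commutator, we get the following.

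\begin{corollary}\label{flexible_commutators}
In a flexible group, every element that is not an involution is a commutator.
\end{corollary}

\section{Application: Thompson's group $T$}\label{sec_T}

\subsection{The commutators of $T$}
Corollary~\ref{flexible_commutators} says nothing about involutions, and their behaviour depends on the group. The half-turn is a commutator in the full group of homeomorphisms of the circle \cite{EHN81}. In $T$ it is not. We deduce this from the fact that $T$ contains no action of $\pi_2$ with maximal Euler number. We claim no novelty for that fact, which is implicit in \cite{Ghys87,GhSe87}.

\begin{proposition}\label{obstruction}
No involution of $T$ is a commutator in $T$.
\end{proposition}
\begin{proof}
Assume the contrary. By Theorem~\ref{smoothing}, there are then two smooth diffeomorphisms of $S^1$ that preserve a common Cantor set $K$, and whose commutator is an involution. Let $\alpha$ and $\beta$ be lifts of these diffeomorphisms to $\R$, and set $\gamma=[\alpha,\beta]$. Then $\gamma^2=\tau^k$ for some integer $k$. We have $k\neq0$, because $\gamma\neq1$ and an increasing homeomorphism of $\R$ cannot have order two.

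The identity $[\alpha,\beta^2]=\gamma\,\beta\gamma\beta\inv$ holds in any group. Since $\tau$ commutes with all lifts, it gives
\begin{align*}
[\gamma\alpha\gamma\inv,\gamma\beta^2\gamma\inv]\,[\alpha,\beta^2]
&=\gamma(\gamma\beta\gamma\beta\inv)\gamma\inv\,(\gamma\beta\gamma\beta\inv)\\
&=\gamma^2\,\beta\gamma^2\beta\inv=\tau^{2k}.
\end{align*}
So the four maps $\gamma\alpha\gamma\inv$, $\gamma\beta^2\gamma\inv$, $\alpha$, $\beta^2$ project to a smooth action $\rho$ of $\pi_2$ on $S^1$ with $\eu(\rho)=2k\neq0$. By Theorem~\ref{rigidity}, $|\eu(\rho)|=2$ and all orbits of $\rho$ are dense. This is impossible, since $\rho$ preserves $K$.
\end{proof}

\begin{theorem}\label{main_T}
An element of $T$ is a commutator if and only if it is not an involution. The elements that are not commutators form a single conjugacy class, and the commutator width of $T$ is two.
\end{theorem}
\begin{proof}
The first claim follows from Example~\ref{T_flexible}, Corollary~\ref{flexible_commutators} and Proposition~\ref{obstruction}. By Lemma~\ref{involutions}, every involution is conjugate to $r^2$, where $r(t)=t+\frac14$. Since $r$ is a commutator, $r^2$ is a product of two commutators.
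\end{proof}

\subsection{Products of conjugacy classes and of word values}
We end with two consequences of Theorem~\ref{circle}.

\begin{corollary}
No conjugacy class $C$ of $T$ satisfies $C^2=T$. There is a conjugacy class $C$ with $C^2=T\setminus\{1\}$.
\end{corollary}
\begin{proof}
If $1\in C^2$, then $C=C\inv$, and all elements of $C^2$ are commutators. By Proposition~\ref{obstruction}, the set $C^2$ therefore never contains both the identity and an involution. This proves the first claim.

For the second, let $r(t)=t+\frac14$ and $A=[\frac1{16},\frac3{16}]$. Choose a dyadic map from $A$ to the complementary closed arc. Together with its inverse, it defines an involution $h\in T$. The element $g=hr$ maps $J=[0,\frac14]$ into $A\subseteq\intr J$, since $r(J)$ is disjoint from $A$. So $g$ is trapping. By Theorem~\ref{circle}, the square of $C=\cl(g)$ contains all $f$ with $f^2\neq1$. Moreover
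\[r^2=(rh)(hr)=(hgh\inv)\,g\in C^2 .\]
So $C^2$ contains all involutions, and hence it does not contain the identity.
\end{proof}

The second consequence is an analogue of the Waring theorem of Larsen, Shalev and Tiep for large finite simple groups \cite{LST11}.

\begin{corollary}
Let $\omega_1$ and $\omega_2$ be non-trivial elements of a free group. Then each $f\in T$ with $f^2\neq1$ is the product of a value of $\omega_1$ and a value of $\omega_2$ in $T$.
\end{corollary}
\begin{proof}
The set of values of a word is invariant under conjugation. By Theorem~\ref{circle}, it suffices to show that a non-trivial cyclically reduced word $\omega$ in $d$ letters has a trapping value.

Choose $2d$ pairwise disjoint closed arcs $A_i^\pm$, and elements $s_i\in T$ that map $S^1\setminus\intr A_i^-$ into $\intr A_i^+$. Then $s_i\inv$ maps $S^1\setminus\intr A_i^+$ into $\intr A_i^-$. Suppose that the leftmost letter of $\omega(s_1,\dots,s_d)$ is $s_i^{\pm1}$. Since $\omega$ is cyclically reduced, applying its letters from right to left shows that $\omega(s_1,\dots,s_d)$ maps $A_i^\pm$ into its interior.
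\end{proof}

\appendix
\section{Proof of Lemma~\ref{gluing}}\label{app_gluing}
For (1), let $p\in I$, and let $W\subseteq I$ be a non-empty open interval that does not contain $p$. By symmetry we may assume that $p<W$. Set $I'=\{t\in I\mid t<\sup W\}$. If the supremum of the orbit of $p$ under $G(I')$ belonged to $I'$, then it would be fixed by $G(I')$. So this supremum is $\sup W$, and the orbit meets $W$.

We prove (2) by induction on $k$, the case $k=1$ being trivial. Suppose that $g\in G$ agrees with $g_i$ on $J_i$ for all $i<k$. Set $h=g\inv g_k$ and $\alpha=\max J_{k-1}$. Since
\[g(J_{k-1})=g_{k-1}(J_{k-1})<g_k(J_k),\]
both $J_k$ and $h(J_k)$ lie to the right of $\alpha$. Choose $\beta>\alpha$ such that they lie in $[\beta,\infty)$. Choose $p<\beta$ such that $h$ is supported in $[p,\infty)$.

By (1), there is $u\in G((-\infty,\beta))$ with $\alpha<u(p)<\beta$. The element $h'=uhu\inv$ is supported in $[u(p),\infty)$, so it is the identity on $J_1,\dots,J_{k-1}$. It agrees with $h$ on $J_k$, because $u$ is the identity on $[\beta,\infty)$. Hence $gh'$ agrees with $g_i$ on $J_i$ for all $i\leq k$.\qed

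\section{Proof of Proposition~\ref{start}}\label{app_start}
We first record that a trapping element can be conjugated so as to contract a given arc as much as we please.

\begin{lemma}\label{squeeze}
Let $G$ be flexible and let $g\in G$ be trapping. Let $S$ be a closed arc and $W\subseteq S$ an open arc. Then some conjugate of $g$ maps $S$ into $W$.
\end{lemma}
\begin{proof}
Let $J=[p,q]$ satisfy $g(J)\subseteq\intr J$. The points $p,g(p),g(q),q$ are distinct and in positive cyclic order. So there is $h\in G$ that sends $p$ slightly before $S$, sends $g(p)$ and $g(q)$ into $W$ in this order, and sends $q$ slightly after $S$. Then $h(J)\supseteq S$ and $hg(J)\subseteq W$. Hence $hgh\inv(S)\subseteq W$.
\end{proof}

\subsubsection*{The arcs}
Since $f^2\neq1$, there is a point $q$ such that $q$, $f\inv(q)$ and $f^{-2}(q)$ are distinct. Our hypotheses do not depend on the orientation of the circle, so we may assume that these points are in positive cyclic order. Choose an open arc $U$ around $q$ such that $U$, $f\inv(U)$ and $f^{-2}(U)$ are pairwise disjoint. Cut the circle at the initial point of $U$, and write $<$ for the resulting linear order. Then
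\[U<f\inv(U)<f^{-2}(U).\]

Choose a closed arc $N_0\subseteq U$, and an element $w\in G$ such that $w(N_0)\subseteq U$ and $N_0<w(N_0)$. Define $w_j$ and $N_j$ by \eqref{w_j}, for $0\leq j\leq5$. Then $N_2<N_3$ lie in $f\inv(U)$, and $N_4<N_5$ lie in $f^{-2}(U)$. Choose closed arcs $M<S'$ in $f\inv(U)$ that come after $N_3$, and set $S=f\inv(S')$. We have
\begin{equation}\label{order}
N_0<N_1<N_2<N_3<M<S'<N_4<N_5<S.
\end{equation}
Finally, choose open arcs $W_1<W_2<W_3<W_4$ in $S$. Then $f(W_1)<\dots<f(W_4)$ are open arcs in $S'$. By Lemma~\ref{squeeze}, there are $g_1'\sim g_1$ and $g_2'\sim g_2$ with
\[g_1'(S')\subseteq f(W_2)\qquad\text{and}\qquad g_2'(S)\subseteq W_3 .\]

\subsubsection*{The factorisation}
Write $N_j=[p_j,q_j]$ and $M=[a,b]$. We prescribe an element $y\in G$ as follows.
\[
\begin{array}{c|l}
\text{set}&\text{condition on }y\\\hline
\{q_0\}&N_1<y(q_0)<N_2\\
N_j\ (j=1,2,3)&y=w_{j+1}w_j\inv,\text{ with image }N_{j+1}\\
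\{a\}&N_4<y(a)<N_5\\
\{b\}&y(b)\in W_1\\
S'&y=f\inv g_1',\text{ with image in }W_2\\
S&y=g_2',\text{ with image in }W_3\\
\{p_0\}&y(p_0)\in W_4
\end{array}
\]
By \eqref{order}, the sets on the left are pairwise disjoint and listed in positive cyclic order, and so are their images. Hence $y$ exists by flexibility.

Set $x=fy$. Then $f=xy\inv$, and (1) holds by Example~\ref{square_root}. By construction, $x=g_1'$ on $S'$ and $y=g_2'$ on $S$. It remains to verify the two inclusions. Let $s'$ be the initial point of $S'$, and let $s$ be the terminal point of $S$.

\subsubsection*{The inclusion in (2)}
The point $x(a)$ lies between $N_2$ and $N_3$, and $x(b)\in f(W_1)\subseteq S'$. Hence
\[x(M)\supseteq[p_3,s'].\]
For $j=1,2,3$ we have $x(p_j)=p_{j-1}$. Since $x(s')\in f(W_2)\subseteq S'$, it follows that
\[x([p_j,s'])=[p_{j-1},x(s')]\supseteq[p_{j-1},s'].\]
So $x^4(M)\supseteq[p_0,s']$. The arc $x([p_0,s'])$ starts in $f(W_4)$ and ends in $f(W_2)$. As $f(W_2)<f(W_4)$ lie in $\intr S'$, it runs around the circle and contains $S^1\setminus\intr S'$. This proves (2).

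\subsubsection*{The inclusion in (3)}
Let $d\in G$ be supported in $M$, and set $y_1=yd$. Then $y_1$ agrees with $y$ at the points $p_0,q_0,q_1,q_2,q_3,s'$ and $s$.

The open arc $y_1(\intr N_0)$ starts in $W_4\subseteq\intr S$ and ends between $N_1$ and $N_2$. Hence
\[y_1(\intr N_0)\supseteq[s,q_1].\]
For $j=1,2,3$ we have $y_1(q_j)=q_{j+1}$. Since $y_1(s)\in W_3\subseteq S$, it follows that
\[y_1([s,q_j])=[y_1(s),q_{j+1}]\supseteq[s,q_{j+1}].\]
So $y_1^4(\intr N_0)$ contains $[s,q_4]$, which contains $[s,s']$ by \eqref{order}. The arc $y_1([s,s'])$ starts in $W_3$ and ends in $W_2$. As $W_2<W_3$ lie in $\intr S$, it contains $S^1\setminus\intr S$. This proves (3).\qed

\begin{thebibliography}{99}

\bibitem{BaGh92}
J.~Barge and \'E.~Ghys, \emph{Cocycles d'Euler et de Maslov}, Math. Ann. \textbf{294} (1992), 235--265.

\bibitem{BeMa14}
J.~Belk and F.~Matucci, \emph{Conjugacy and dynamics in Thompson's groups}, Geom. Dedicata \textbf{169} (2014), 239--261.

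\bibitem{BrSq01}
M.~G.~Brin and C.~C.~Squier, \emph{Presentations, conjugacy, roots, and centralizers in groups of piecewise linear homeomorphisms of the real line}, Comm. Algebra \textbf{29} (2001), 4557--4596.

\bibitem{BMRT21}
J.~Brum, N.~Matte~Bon, C.~Rivas and M.~Triestino, \emph{Locally moving groups and laminar actions on the line}, arXiv:2104.14678.

\bibitem{BIP08}
D.~Burago, S.~Ivanov and L.~Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, Groups of diffeomorphisms, Adv. Stud. Pure Math. \textbf{52}, Math. Soc. Japan, 2008, 221--250.

\bibitem{CFP96}
J.~W.~Cannon, W.~J.~Floyd and W.~R.~Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. (2) \textbf{42} (1996), 215--256.

\bibitem{CaFu10}
P.-E.~Caprace and K.~Fujiwara, \emph{Rank-one isometries of buildings and quasi-morphisms of Kac--Moody groups}, Geom. Funct. Anal. \textbf{19} (2010), 1296--1319.

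\bibitem{DeVa89}
R.~K.~Dennis and L.~N.~Vaserstein, \emph{Commutators in linear groups}, $K$-Theory \textbf{2} (1989), 761--767.

\bibitem{EHN81}
D.~Eisenbud, U.~Hirsch and W.~Neumann, \emph{Transverse foliations of Seifert bundles and self homeomorphism of the circle}, Comment. Math. Helv. \textbf{56} (1981), 638--660.

\bibitem{Epstein70}
D.~B.~A.~Epstein, \emph{The simplicity of certain groups of homeomorphisms}, Compositio Math. \textbf{22} (1970), 165--173.

\bibitem{GaGi17}
\'S.~R.~Gal and J.~Gismatullin, \emph{Uniform simplicity of groups with proximal action}, Trans. Amer. Math. Soc. Ser. B \textbf{4} (2017), 110--130.

\bibitem{Ghys87}
\'E.~Ghys, \emph{Classe d'Euler et minimal exceptionnel}, Topology \textbf{26} (1987), 93--105.

\bibitem{Ghys93}
\'E.~Ghys, \emph{Rigidit\'e diff\'erentiable des groupes fuchsiens}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{78} (1993), 163--185.

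\bibitem{GhSe87}
\'E.~Ghys and V.~Sergiescu, \emph{Sur un groupe remarquable de diff\'eomorphismes du cercle}, Comment. Math. Helv. \textbf{62} (1987), 185--239.

\bibitem{LST11}
M.~Larsen, A.~Shalev and P.~H.~Tiep, \emph{The Waring problem for finite simple groups}, Ann. of Math. (2) \textbf{174} (2011), 1885--1950.

\bibitem{LOST10}
M.~W.~Liebeck, E.~A.~O'Brien, A.~Shalev and P.~H.~Tiep, \emph{The Ore conjecture}, J. Eur. Math. Soc. \textbf{12} (2010), 939--1008.

\bibitem{Muranov07}
A.~Muranov, \emph{Finitely generated infinite simple groups of infinite commutator width}, Internat. J. Algebra Comput. \textbf{17} (2007), 607--659.

\bibitem{Ore51}
O.~Ore, \emph{Some remarks on commutators}, Proc. Amer. Math. Soc. \textbf{2} (1951), 307--314.

\bibitem{Tsuboi13}
T.~Tsuboi, \emph{Homeomorphism groups of commutator width one}, Proc. Amer. Math. Soc. \textbf{141} (2013), 1839--1847.

\bibitem{Wood71}
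J.~W.~Wood, \emph{Bundles with totally disconnected structure group}, Comment. Math. Helv. \textbf{46} (1971), 257--273.

\end{thebibliography}

\end{document}
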